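\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\blf}{\mathbf f}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bW}{\mathbf W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\pc}{\partial^{\circ}}
\newcommand{\gradG}{\nabla_\Gamma}
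\newcommand{\divG}{\operatorname{div}_\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\title{Tangential Navier--Stokes equations on evolving surfaces:\\
A short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the tangential Navier--Stokes equations on a closed surface whose motion in $\R^3$ is prescribed. By two theorems of Olshanskii, Reusken and Zhiliakov, a weak formulation of this system determines a unique velocity and a unique pressure, on any finite time interval and for data of any size. We give a short, self-contained proof of both theorems under the original assumptions. After a Piola transform, the normal time derivative and the curvature term combine to the time derivative of a momentum on the initial surface. The solution is then reached from a linear problem by finitely many contractions in $L^4$. No Galerkin approximation, compactness argument or theory of evolving Hilbert spaces is needed.
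\end{abstract}

\section{Introduction}\label{sec:intro}
On a stationary surface or Riemannian manifold, the incompressible Navier--Stokes equations have a well developed theory, see, e.g., \cite{EM,Taylor,PSW}. Models of fluid membranes lead to the same equations on \emph{evolving} surfaces \cite{KLG,JOR}. If the normal velocity is prescribed, the different derivations agree on one system for the tangential velocity and the pressure \cite{BRS}, the \emph{tangential} surface Navier--Stokes equations (TSNSE).

Well-posedness of the TSNSE is due to Olshanskii, Reusken and Zhiliakov \cite[Theorems 4.1 and 4.2]{ORZ}. Their proof uses the evolving Hilbert spaces of \cite{AES}. A second weak time derivative is introduced, and with the help of a uniform Helmholtz decomposition the solution space is shown to be isomorphic to a standard Sobolev--Bochner space. Existence is then obtained by Galerkin approximation and compactness, and the pressure from a uniform inf-sup estimate. Later work builds on this framework: Elliott and Sales \cite{ES} treat weak solutions of a Navier--Stokes--Cahn--Hilliard system, and Abels, Garcke and Poiatti \cite{AGP} treat strong solutions with unmatched densities on smoother surfaces. We know of no proof of the theorems in \cite{ORZ} along different lines.

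In this paper we prove the same two theorems, in the same spaces and with the same estimates, by a more direct argument. No result of \cite{ORZ} or \cite{AES} is used. The main point is to differentiate the momentum in time, and never the velocity. There are three steps.
\begin{enumerate}
\item The curvature term cancels \emph{exactly} against the time derivative of the Piola transform. On the initial surface the TSNSE become $(Mu)'+Au+B(u,u)=f$, where $M$ represents a time-dependent $L^2$ inner product (Lemma~\ref{lem:cancel}).
\item Testing the increment of $Mu$ between times $s$ and $t$ with $u(t)+u(s)$ gives the energy identity. Testing it with $u(s)$ gives continuity in time (Lemma~\ref{lem:energy}). This replaces the identification of the solution space. The same increment later yields the $L^2$ pressure.
\item The nonlinearity is switched on, interval by interval, by a contraction in $L^4$. Each interval uses up a fixed amount of the space--time $L^4$ norm, which the energy bounds. So finitely many intervals suffice.
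\end{enumerate}

The tools have precedents, and our contribution is their combination for this problem. The setting and the surface Piola transform are taken from \cite{ORZ}; for moving domains the transform goes back at least to \cite{IW}. The cancellation in step~1 is the weak form of a known kinematic fact: the two terms form the Lie, or lower-convected, derivative of the velocity one-form, cf.~\cite{NV}. Testing an increment with the solution itself is familiar from \cite{AL,Krylov}. The linear problem is solved by the duality argument of Lions \cite{Lions}; see \cite[Chapter III]{Showalter} for equations of the form $(Mu)'+Au=f$. Contraction in the space--time $L^4$ norm is a known approach to planar flows \cite[Chapter 15]{DZ}, and dividing time according to a space--time norm is standard for dispersive equations \cite{Tao}. For Korn's inequality we use a classical formula of Bochner and Yano \cite{YB}.

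Section~\ref{sec:eq} states the equations and assumptions. Section~\ref{sec:prelim} introduces the function spaces and contains steps 1 and 2. In section~\ref{sec:main} we solve the velocity problem, recover the pressure and derive the energy balance.

\section{Surface Navier--Stokes equations}\label{sec:eq}
Let $T>0$, $\mu>0$, and let $\Gamma_0\subset\R^3$ be a closed connected surface. As in \cite{ORZ}, we assume
\begin{equation}\label{ass}
\Gamma_0\in C^3,\qquad \bw\in C^3([0,T]\times\R^3,\R^3),\qquad \sup|\bw|<\infty .
\end{equation}
The flow of $\bw$ carries $\Gamma_0$ to $C^3$ surfaces $\Gamma(t)$, and we put $\cS=\bigcup_{t\in[0,T]}\{t\}\times\Gamma(t)$. Constants $c,C>0$ depend only on $\Gamma_0$, $\bw$, $T$ and $\mu$.

Let $\bn$ be the outer unit normal, $\bP=\bI-\bn\bn^T$ and $w_N=\bw\cdot\bn$. With arbitrary extensions $q^e$, $\bv^e$ of a function and a vector field, we set
\begin{gather*}
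\gradG q=\bP\nabla q^e,\qquad D_\Gamma\bv=(\nabla\bv^e)\bP,\qquad \gradG\bv=\bP D_\Gamma\bv,\\
\divG\bv=\tr\gradG\bv,\qquad E_s(\bv)=\tfrac12\big(\gradG\bv+(\gradG\bv)^T\big).
\end{gather*}
Further, $\bH=\gradG\bn$ is the Weingarten map, $\kappa=\tr\bH$, and $K$ is the Gaussian curvature.

To define the normal flow, take a $C^3$ level set function for $\Gamma_0$ and transport it by $\bw$. This gives a function $d$, of class $C^3$ near $\cS$, with $\partial_td+\bw\cdot\nabla d=0$ and $\bn=\nabla d/|\nabla d|$. Hence $\bH$, $\kappa$ and $K$ are bounded on $\cS$, the field $w_N\bn$ is $C^2$ near $\cS$, and $\partial_td+w_N\bn\cdot\nabla d=0$. Trajectories of $w_N\bn$ therefore cannot leave the compact set $\cS$. They define diffeomorphisms $\Phi_t:\Gamma_0\to\Gamma(t)$ with
\begin{equation}\label{flow}
\partial_t\Phi_t=(w_N\bn)\circ\Phi_t,\qquad \Phi_0=\mathrm{id},\qquad \Phi\in C^2([0,T]\times\Gamma_0)^3 .
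\end{equation}
The \emph{normal time derivative} is $\pc\bv=\big(\partial_t(\bv\circ\Phi_t)\big)\circ\Phi_t^{-1}$. The TSNSE for a tangential velocity $\bu$ and a pressure $\pi$ read
\begin{equation}\label{TSNSE}
\bP\pc\bu+w_N\bH\bu+(\gradG\bu)\bu-2\mu\bP\divG E_s(\bu)+\gradG\pi=\blf,\qquad \divG\bu=0 .
\end{equation}
This solenoidal case is the one covered by the theorems in \cite{ORZ}.

\section{Preliminaries}\label{sec:prelim}
We write $(\cdot,\cdot)_{0,t}$ and $\|\cdot\|_{0,t}$ for the inner product and norm of $L^2(\Gamma(t))$. The spaces of \emph{tangential} $L^2$ and $H^1$ fields on $\Gamma(t)$ are $L^2(t)$ and $H^1(t)$, with $\|\bv\|_{1,t}^2=\|\bv\|_{0,t}^2+\|D_\Gamma\bv\|_{0,t}^2$. Let
\[
V_1(t)=\{\bv\in H^1(t):\divG\bv=0\},\qquad \cV(t)=V_1(t)\cap C^1(\Gamma(t))^3,
\]
and let $V_0(t)$ be the closure of $\cV(t)$ in $L^2(t)$. On the initial surface we abbreviate
\[
H=V_0(0),\qquad V=V_1(0),\qquad Z=H^1(0),\qquad L^2(Y)=L^2(0,T;Y).
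\]

Besides elementary calculus and functional analysis, we use three textbook facts about a \emph{fixed} closed connected $C^3$ surface $\Gamma$.
\begin{itemize}
\item[(F1)] Ladyzhenskaya's inequality $\|q\|_{L^4}^2\le C_\Gamma\|q\|_{L^2}\|q\|_{H^1}$ holds. This is the planar inequality \cite[Chapter III, Lemma 3.3]{Temam} combined with a partition of unity.
\item[(F2)] For tangential $C^2$ fields the Ricci identity gives, cf.~\cite{YB},
\[
\divG\big((\gradG\bv)\bv-(\divG\bv)\bv\big)=\tr\big((\gradG\bv)^2\big)-(\divG\bv)^2+K|\bv|^2 .
\]
\item[(F3)] If $\theta\in L^2(\Gamma)$ has mean zero, then $\Delta_\Gamma q=\theta$ has a unique solution with mean zero, and $\|q\|_{H^2}\le C_\Gamma\|\theta\|_{L^2}$ (Lax--Milgram and \cite[Theorem 8.8]{GT}).
\end{itemize}
The constants $C_\Gamma$ are used only for $\Gamma=\Gamma_0$, and (F3) is needed only for the pressure.

\subsection{Surface Piola transform}
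Let $\bD=D_{\Gamma_0}\Phi_t$, and let $J$ be the area element of $\Phi_t$. For $v\in L^2(0)$ the Piola transform is
\[
\phi_tv=(J^{-1}\bD v)\circ\Phi_t^{-1}.
\]
We use bold letters for fields on $\Gamma(t)$ and italic letters for their pullbacks to $\Gamma_0$. The $L^2$ inner product pulls back to
\[
m_t(y,v)=(\phi_ty,\phi_tv)_{0,t},\qquad y,v\in L^2(0).
\]

\begin{lemma}\label{lem:piola}
The map $\phi_t$ is an isomorphism between the tangential $L^2$, $L^4$ and $H^1$ fields on $\Gamma_0$ and those on $\Gamma(t)$, with bounds for $\phi_t^{\pm1}$ uniform in $t$. It satisfies
\begin{equation}\label{div}
(q,\divG\phi_tv)_{0,t}=(q\circ\Phi_t,\divG v)_{0,0},\qquad v\in Z,\ q\in L^2(\Gamma(t)),
\end{equation}
and maps $V$ onto $V_1(t)$ and $H$ onto $V_0(t)$. The map $t\mapsto m_t$ is $C^1$ with values in the bounded bilinear forms on $L^2(0)$. We denote its derivative by $\dot m_t$.
\end{lemma}
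\begin{proof}
Let $\bn_0$ be the normal of $\Gamma_0$. By \eqref{flow}, the matrix $\bG=\bD^T\bD+\bn_0\bn_0^T$ is positive definite and $C^1$ on the compact set $[0,T]\times\Gamma_0$. We have
\[
J=\sqrt{\det\bG},\qquad \phi_t^{-1}\bv=J\bG^{-1}\bD^T(\bv\circ\Phi_t),\qquad m_t(y,v)=\int_{\Gamma_0}J^{-1}\bG y\cdot v\,ds .
\]
The first and last assertions follow. For $q\in C^1$, the chain rule gives $(\gradG q,\phi_tv)_{0,t}=(\gradG(q\circ\Phi_t),v)_{0,0}$. Integration by parts and density yield \eqref{div}. Hence $\phi_tV=V_1(t)$ and $\phi_t\cV(0)=\cV(t)$, and taking closures gives $\phi_tH=V_0(t)$.
\end{proof}

The next standard fact is needed for the definition of the solution space to make sense.

\begin{lemma}\label{lem:dense}
$\cV(0)$ is dense in $V$. In particular, $V$ is a dense subspace of $H$.
\end{lemma}
\begin{proof}
Cover $\Gamma_0$ by finitely many coordinate discs $U_i$, with a subordinate $C^3$ partition of unity $\chi_i$. On $U_i$, a field $v\in V$ has a stream function: $v=\bn\times\gradG\psi_i$ with $\psi_i\in H^2_{\rm loc}(U_i)$. Put $\psi=\sum_i\chi_i\psi_i\in H^2(\Gamma_0)$. The differences $\psi_j-\psi_i$ are locally constant, so $\psi_j-\psi=\sum_i\chi_i(\psi_j-\psi_i)$ is $C^3$ on $U_j$. Thus $v-\bn\times\gradG\psi\in\cV(0)$. It remains to approximate $\psi$ in $H^2(\Gamma_0)$ by $C^2$ functions.
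\end{proof}

\subsection{Uniform inequalities}
Both estimates below come from one identity. The second is used only for the pressure.

\begin{lemma}\label{lem:korn}
For all $t\in[0,T]$ and $\bv\in H^1(t)$,
\begin{equation}\label{korn}
\|\bv\|_{1,t}^2\le 2\|E_s(\bv)\|_{0,t}^2+C\|\bv\|_{0,t}^2 .
\end{equation}
Moreover, there is $q\in H^2(\Gamma(t))$ with $\bv-\gradG q\in V_1(t)$ and $\|\gradG q\|_{1,t}\le C\|\bv\|_{1,t}$.
\end{lemma}
\begin{proof}
Integrate (F2) and use $2|E_s(\bv)|^2=|\gradG\bv|^2+\tr((\gradG\bv)^2)$. This gives
\begin{equation}\label{bochner}
2\|E_s(\bv)\|_{0,t}^2=\|\gradG\bv\|_{0,t}^2+\|\divG\bv\|_{0,t}^2-(K\bv,\bv)_{0,t}
\end{equation}
for tangential $C^2$ fields, and by density on $H^1(t)$. Differentiating $\bv\cdot\bn=0$ shows $|D_\Gamma\bv|^2=|\gradG\bv|^2+|\bH\bv|^2$. Since $K$ and $\bH$ are bounded on $\cS$, \eqref{korn} follows.

Let $q\in H^2(\Gamma(t))$ solve $\Delta_\Gamma q=\divG\bv$, by (F3). Testing with $q$ gives $\|\gradG q\|_{0,t}\le\|\bv\|_{0,t}$. The covariant Hessian of $q$ is symmetric, so \eqref{bochner} applied to $\gradG q$ reads
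\[
\|E_s(\gradG q)\|_{0,t}^2=\|\divG\bv\|_{0,t}^2-(K\gradG q,\gradG q)_{0,t}.
\]
Now apply \eqref{korn} to $\gradG q$.
\end{proof}

\subsection{Solution space}
We recall the spaces of \cite{ORZ}. For a function $v$ of time, $\phi v$ denotes $t\mapsto\phi_tv(t)$. Let $L^2_{V_1}=\phi L^2(V)$ and $L^2_{H^1}=\phi L^2(Z)$, and put
\[
(\bu,\bv)_{\mathbf 0}=\int_0^T(\bu,\bv)_{0,t}\,dt,\qquad \|\bv\|_{\mathbf 0}^2=(\bv,\bv)_{\mathbf 0},\qquad \|\bv\|_{\mathbf 1}^2=\int_0^T\|\bv\|_{1,t}^2\,dt .
\]
The duals of these two spaces with respect to $\|\cdot\|_{\mathbf 1}$ are $L^2_{V_1'}$ and $L^2_{H^{-1}}$. Through $\phi$ they correspond to $L^2(V')$ and $L^2(Z')$, with equivalent norms. The test spaces
\[
\cD_0=\phi\,C_0^\infty\big((0,T);\cV(0)\big),\qquad \widehat\cD_0=\phi\,C_0^\infty\big((0,T);C^1(\Gamma_0,T\Gamma_0)\big)
\]
are dense in $L^2_{V_1}$ (Lemma~\ref{lem:dense}) and in $L^2_{H^1}$, respectively. For $\bu\in L^2_{H^1}$ the weak normal time derivative is
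\begin{equation}\label{weakder}
\langle\pc\bu,\bxi\rangle=-(\bu,\pc\bxi+w_N\kappa\,\bxi)_{\mathbf 0},\qquad \bxi\in\widehat\cD_0 .
\end{equation}
We write $\pc\bu\in L^2_{V_1'}$ or $\pc\bu\in L^2_{H^{-1}}$ if this functional is $\|\cdot\|_{\mathbf 1}$-bounded on $\cD_0$ or on $\widehat\cD_0$, respectively. The solution spaces are
\begin{align*}
\bW(V_1,V_1')&=\{\bu\in L^2_{V_1}:\pc\bu\in L^2_{V_1'}\},\qquad \|\bu\|_W^2=\|\bu\|_{\mathbf 1}^2+\|\pc\bu\|_{L^2_{V_1'}}^2,\\
\bW(H^1,H^{-1})&=\{\bu\in L^2_{H^1}:\pc\bu\in L^2_{H^{-1}}\}.
\end{align*}

On $\Gamma_0$ we define the \emph{momentum} $Mu$ of $u$ by $\langle(Mu)(t),v\rangle=m_t(u(t),v)$. It takes values in $Z'$ and, by restriction, in $V'$. With a prime denoting the distributional time derivative, let
\[
\cW=\{u\in L^2(V):(Mu)'\in L^2(V')\}.
\]
Finally, let $\ell(\bu,\bv)=(w_N\bH\bu,\bv)_{\mathbf 0}$ be the curvature term.

\begin{lemma}\label{lem:cancel}
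For $\bu=\phi u\in L^2_{H^1}$ and $\bxi=\phi\xi\in\widehat\cD_0$,
\begin{equation}\label{cancel}
\langle\pc\bu,\bxi\rangle+\ell(\bu,\bxi)=-\int_0^Tm_t(u,\xi')\,dt .
\end{equation}
Consequently $\bW(V_1,V_1')=\phi\cW$, the norm $\|\bu\|_W$ is equivalent to $\|u\|_{L^2(V)}+\|(Mu)'\|_{L^2(V')}$, and for $u\in\cW$, $v\in L^2(V)$,
\[
\langle\pc\bu,\phi v\rangle+\ell(\bu,\phi v)=\int_0^T\langle(Mu)',v\rangle\,dt .
\]
The same holds with $Z$ in place of $V$ and $\bW(H^1,H^{-1})$ in place of $\bW(V_1,V_1')$.
\end{lemma}
\begin{proof}
Differentiating \eqref{flow} in space gives
\[
\partial_t\bD=\big(\bn(\gradG w_N)^T+w_N\bH\big)\bD,\qquad \partial_tJ=w_N\kappa J,
\]
with the coefficients evaluated at $\Phi_t$. Since $\bxi\circ\Phi_t=J^{-1}\bD\xi$, we obtain
\begin{equation}\label{dpiola}
\bP\pc\bxi+w_N\kappa\,\bxi=\phi\xi'+w_N\bH\bxi .
\end{equation}
Insert this in \eqref{weakder}. As $\bu$ is tangential and $\bH$ is symmetric, the result is \eqref{cancel}. The right-hand side of \eqref{cancel} is the distribution $(Mu)'$ applied to $\xi$, and $|\ell(\bu,\bxi)|\le C\|\bu\|_{\mathbf 0}\|\bxi\|_{\mathbf 0}$. The other assertions thus follow from Lemma~\ref{lem:piola} and the density of the test spaces.
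\end{proof}

\begin{lemma}\label{lem:energy}
Every $u\in\cW$ has a representative in $C([0,T];H)$. The energy $\cE(t)=m_t(u(t),u(t))$ is absolutely continuous, and
\begin{equation}\label{energy}
\cE'=2\langle(Mu)',u\rangle-\dot m_t(u,u)\quad\text{a.e. in }(0,T).
\end{equation}
\end{lemma}
\begin{proof}
Put $g=(Mu)'$. There is a set $\Theta\subset[0,T]$ of full measure, on which $u$ takes values in $V$, such that
\begin{equation}\label{incr}
m_t(u(t),v)-m_s(u(s),v)=\int_s^t\langle g(r),v\rangle\,dr,\qquad s,t\in\Theta,\ v\in V .
\end{equation}

First take $v=u(t)+u(s)$. By symmetry of the forms,
\[
\cE(t)-\cE(s)=\Big\langle\int_s^tg\,dr,\;u(t)+u(s)\Big\rangle-(m_t-m_s)(u(s),u(t)).
\]
Set $t=s+h$, divide by $h$ and let $h\downarrow0$. Locally in $(0,T)$, the averages of $g$ converge to $g$ in $L^2(V')$, the translates of $u$ converge to $u$ in $L^2(V)$, and $(m_{s+h}-m_s)/h\to\dot m_s$ uniformly. Hence \eqref{energy} holds in the sense of distributions. Its right-hand side is in $L^1(0,T)$. After removing a null set from $\Theta$, the function $\cE$ therefore agrees on $\Theta$ with an absolutely continuous function on $[0,T]$.

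Next take $v=u(s)$ in \eqref{incr}. This gives
\[
m_t\big(u(t)-u(s),u(t)-u(s)\big)=\cE(t)-\cE(s)-2\int_s^t\langle g(r),u(s)\rangle\,dr+(m_t-m_s)(u(s),u(s)).
\]
Every interval $I\subset[0,T]$ contains a point $s\in\Theta$ with $|I|\,\|u(s)\|_V^2\le\|u\|_{L^2(V)}^2$. For this $s$ and all $t\in I\cap\Theta$,
\[
c\|u(t)-u(s)\|_H^2\le|\cE(t)-\cE(s)|+2\|u\|_{L^2(V)}\|g\|_{L^2(I;V')}+C|I|\sup_\Theta\cE .
\]
The right-hand side tends to zero with $|I|$, uniformly in the position of $I$. So $u:\Theta\to H$ is uniformly continuous and extends continuously to $[0,T]$.
\end{proof}

We always use this representative. Then \eqref{incr} holds for all $s,t\in[0,T]$, and every $\bu\in\bW(V_1,V_1')$ has values $\bu(t)=\phi_tu(t)\in V_0(t)$ for all $t$, with $\bu(0)=u(0)$.

\section{Well-posed weak formulation}\label{sec:main}
Let $\blf\in L^2(\cS)^3$ be tangential, let $\bu_0\in V_0(0)$, and put $F=\|\blf\|_{\mathbf 0}+\|\bu_0\|_{0,0}$. Define
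\[
a(\bu,\bv)=2\mu(E_s(\bu),E_s(\bv))_{\mathbf 0},\qquad c(\bu,\by,\bv)=\int_0^T((\gradG\bu)\by,\bv)_{0,t}\,dt .
\]
The weak formulation of \eqref{TSNSE} in \cite{ORZ} asks for $\bu\in\bW(V_1,V_1')$ with $\bu(0)=\bu_0$ and
\begin{equation}\label{weak}
\langle\pc\bu,\bv\rangle+a(\bu,\bv)+c(\bu,\bu,\bv)+\ell(\bu,\bv)=(\blf,\bv)_{\mathbf 0}\qquad\forall\,\bv\in L^2_{V_1}.
\end{equation}

\subsubsection*{Reduction to the initial surface}
For $v\in Z$ we set $\langle f(t),v\rangle=(\blf,\phi_tv)_{0,t}$ and
\[
\langle A_ty,v\rangle=2\mu\big(E_s(\phi_ty),E_s(\phi_tv)\big)_{0,t},\qquad
\langle B_t(y,z),v\rangle=-\big((\gradG\phi_tv)\,\phi_tz,\phi_ty\big)_{0,t}.
\]
Written on $\Gamma_0$, the last two expressions are integrals with coefficients continuous on $[0,T]\times\Gamma_0$. In particular, $A$ is bounded from $L^2(V)$ to $L^2(Z')$. Also $\|f\|_{L^2(Z')}\le C\|\blf\|_{\mathbf 0}$.

For $\by=\phi_ty$ with $y\in V$ and $\bv=\phi_tv$ with $v\in Z$, integration of $\divG((\by\cdot\bv)\by)$ over $\Gamma(t)$ gives $\langle B_t(y,y),v\rangle=((\gradG\by)\by,\bv)_{0,t}$. Taking $v=y$ shows
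\begin{equation}\label{skew}
\langle B_t(y,y),y\rangle=0,\qquad y\in V .
\end{equation}

Let $X$ be the space of tangential fields in $L^4((0,T)\times\Gamma_0)^3$. For an interval $I\subset(0,T)$, let $\one_I$ be its indicator function and $\|y\|_I=\|\one_Iy\|_X$. H\"older's inequality and (F1) give
\begin{equation}\label{L4}
\|\one_IB(y,z)\|_{L^2(Z')}\le C\|y\|_I\|z\|_I,\qquad
\|u\|_X^2\le C\max_{[0,T]}\|u\|_H\,\|u\|_{L^2(V)}\quad(u\in\cW).
\end{equation}
Thus $\cW\subset X$, and $B(u,u)\in L^2(Z')$ for $u\in\cW$. By Lemma~\ref{lem:cancel}, $\bu=\phi u$ solves \eqref{weak} if and only if
\begin{equation}\label{fixed}
u\in\cW,\qquad (Mu)'+Au+B(u,u)=f\ \text{ in }L^2(V'),\qquad u(0)=\bu_0 .
\end{equation}

\subsubsection*{A priori bounds}
By \eqref{korn} and Lemma~\ref{lem:piola} there are $\alpha,\lambda>0$ such that
\begin{equation}\label{garding}
2\langle A_tv,v\rangle+\dot m_t(v,v)+\lambda m_t(v,v)\ge\alpha\|v\|_V^2,\qquad v\in V,\ t\in[0,T].
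\end{equation}
Suppose that $u\in\cW$ and $g\in L^2(V')$ satisfy $\langle(Mu)'+Au,u\rangle=\langle g,u\rangle$ for a.e.\ $t$. Then \eqref{energy} and \eqref{garding} give
\[
\cE'+\tfrac\alpha2\|u\|_V^2\le\lambda\cE+\tfrac2\alpha\|g\|_{V'}^2 .
\]
Gronwall's lemma and \eqref{L4} imply
\begin{equation}\label{apriori}
\max_{[0,T]}\|u\|_H+\|u\|_{L^2(V)}+\|u\|_X\le C\big(\|u(0)\|_H+\|g\|_{L^2(V')}\big).
\end{equation}
Gronwall's lemma also gives \emph{causality}: if $u(0)=0$ and $g=0$ on $(0,\tau)$, then $u=0$ on $[0,\tau]$.

\subsubsection*{The linear problem}
For $g\in L^2(V')$ and $u_0\in H$ there is exactly one $u\in\cW$ with
\begin{equation}\label{linear}
(Mu)'+Au=g,\qquad u(0)=u_0 .
\end{equation}
Uniqueness follows from \eqref{apriori}. For existence we use Lions' argument. For $\xi\in C^1([0,T];V)$ with $\xi(T)=0$, put $\Lambda\xi=-M\xi'+A\xi\in L^2(V')$. Integration by parts and \eqref{garding} give
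\[
2\int_0^Te^{\lambda t}\langle\Lambda\xi,\xi\rangle\,dt\ge\|\xi(0)\|_H^2+\alpha\|\xi\|_{L^2(V)}^2,
\]
so $\|\xi(0)\|_H+\|\xi\|_{L^2(V)}\le C\|\Lambda\xi\|_{L^2(V')}$. Hence $\Lambda\xi\mapsto\int_0^T\langle g,\xi\rangle\,dt+(u_0,\xi(0))_{0,0}$ is a well-defined bounded functional on a subspace of $L^2(V')$. By the Hahn--Banach theorem it is represented by some $u\in L^2(V)$. For $\xi=\eta(t)v$ with $v\in V$ and $\eta(T)=0$, this means
\[
\int_0^T\big(-\eta'\,m_t(u,v)+\eta\,\langle Au-g,v\rangle\big)\,dt=\eta(0)(u_0,v)_{0,0}.
\]
Compactly supported $\eta$ give $(Mu)'=g-Au$, so $u\in\cW$. Taking $\eta(0)=1$ then gives $(u(0)-u_0,v)_{0,0}=0$ for all $v\in V$, that is, $u(0)=u_0$.

Let $Sg$ be the solution of \eqref{linear} with $u_0=0$. For $I=(\tau,\sigma)$ define the bilinear map $Q_I(y,z)=S(\one_IB(y,z))$ from $X\times X$ to $\cW$. By \eqref{L4}, \eqref{apriori} and causality, there is $\gamma>0$, \emph{independent of $I$}, such that
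\begin{equation}\label{Q}
\|Q_I(y,z)\|_X\le\gamma\|y\|_I\|z\|_I,\qquad Q_I(y,z)=0\ \text{ on }[0,\tau].
\end{equation}

\subsubsection*{Existence}
For $\tau\in[0,T]$ consider the problem on $[0,T]$ in which the nonlinearity is switched off after time $\tau$:
\begin{equation}\tag{$P_\tau$}
u\in\cW,\qquad (Mu)'+Au+\one_{(0,\tau)}B(u,u)=f,\qquad u(0)=\bu_0 .
\end{equation}
Problem $(P_0)$ is linear and hence solvable, and $(P_T)$ is \eqref{fixed}. By \eqref{skew} and \eqref{apriori}, every solution of every $(P_\tau)$ satisfies
\begin{equation}\label{budget}
\max_{[0,T]}\|u\|_H+\|u\|_{L^2(V)}+\|u\|_X\le C_*F
\end{equation}
with $C_*$ independent of $\tau$.

Put $\varepsilon=1/(9\gamma)$, and let $z$ solve $(P_\tau)$ for some $\tau<T$. Let $\sigma\in(\tau,T]$ be maximal such that $I=(\tau,\sigma)$ satisfies $\|z\|_I\le2\varepsilon$. By \eqref{Q}, the map
\[
y\mapsto-Q_I(z+y,z+y)
\]
sends the ball $\|y\|_X\le\varepsilon$ into itself, since $\gamma(3\varepsilon)^2=\varepsilon$. Its Lipschitz constant on this ball is at most $6\gamma\varepsilon=2/3$. The fixed point $y$ belongs to $\cW$ and vanishes on $[0,\tau]$. Therefore $u=z+y$ equals $z$ on $[0,\tau]$ and solves $(P_\sigma)$.

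If $\sigma<T$, then $\|z\|_I=2\varepsilon$. Thus $\|u\|_I\ge\varepsilon$ and
\[
\|u\|_{(0,\sigma)}^4\ge\|z\|_{(0,\tau)}^4+\varepsilon^4 .
\]
Start from $\tau=0$ and repeat this step. By \eqref{budget}, the case $\sigma<T$ occurs at most $(C_*F/\varepsilon)^4$ times. So we reach a solution $u$ of $(P_T)$. From \eqref{fixed}, \eqref{L4} and \eqref{budget} we also get
\begin{equation}\label{dtbound}
\|(Mu)'\|_{L^2(V')}\le C(1+F)F .
\end{equation}

\subsubsection*{Uniqueness}
Let $u_1,u_2$ solve \eqref{fixed}. Their difference $y=u_1-u_2$ satisfies $y=-S\big(B(y,u_1)+B(u_2,y)\big)$. Divide $(0,T)$ into finitely many intervals $I$ with $\gamma(\|u_1\|_I+\|u_2\|_I)\le\frac12$. If $y$ vanishes to the left of $I$, then by causality
\[
y=-Q_I(y,u_1)-Q_I(u_2,y)\quad\text{on }I .
\]
Hence $\|y\|_I\le\frac12\|y\|_I$, and $y$ vanishes on $I$. By induction, $u_1=u_2$.

\medskip
Together with \eqref{budget}, \eqref{dtbound} and the norm equivalence in Lemma~\ref{lem:cancel}, this establishes \cite[Theorem 4.1]{ORZ}.

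\begin{theorem}\label{thm:velocity}
Assume \eqref{ass}. For every tangential $\blf\in L^2(\cS)^3$ and every $\bu_0\in V_0(0)$ there is exactly one $\bu\in\bW(V_1,V_1')$ that satisfies \eqref{weak} and $\bu(0)=\bu_0$. Moreover,
\[
\|\bu\|_W\le C(1+F)F,\qquad F=\|\blf\|_{\mathbf 0}+\|\bu_0\|_{L^2(\Gamma_0)} .
\]
\end{theorem}

\begin{remark}
In the arXiv version of \cite{ORZ}, strong convergence of the Galerkin sequence is deduced from compactness of the embedding of $L^2_{V_1}$ into $\phi L^2(H)$. The sequence $\sin(kt)\phi_tv$ with $0\ne v\in V$ shows that this embedding is not compact. That step needs an additional argument of Aubin--Lions type, for which see \cite{ACDE}. The issue does not arise in the proof above.
\end{remark}

\subsection{Surface pressure}
The mixed formulation in \cite{ORZ} asks for $\bu\in\bW(H^1,H^{-1})$ and $\pi\in L^2(\cS)$, with $\bu(0)=\bu_0$ and $\int_{\Gamma(t)}\pi\,ds=0$ for a.e.\ $t$, such that
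\begin{equation}\label{mixed}
\begin{aligned}
\langle\pc\bu,\bv\rangle+a(\bu,\bv)+c(\bu,\bu,\bv)+\ell(\bu,\bv)+(\pi,\divG\bv)_{\mathbf 0}&=(\blf,\bv)_{\mathbf 0},\\
(q,\divG\bu)_{\mathbf 0}&=0
\end{aligned}
\end{equation}
for all $\bv\in L^2_{H^1}$ and $q\in L^2(\cS)$. We keep the sign of $\pi$ used there, which is opposite to that in \eqref{TSNSE}. The second equation implies $\bu\in\bW(V_1,V_1')$, so the initial condition is meaningful. The following is \cite[Theorem 4.2]{ORZ}.

\begin{theorem}\label{thm:pressure}
Under the assumptions of Theorem~\ref{thm:velocity}, problem \eqref{mixed} has exactly one solution $(\bu,\pi)$. Its velocity is the solution of \eqref{weak}, and
\[
\|\bu\|_W+\|\pc\bu\|_{L^2_{H^{-1}}}+\|\pi\|_{\mathbf 0}\le C(1+F)F .
\]
\end{theorem}
\begin{proof}
Let $u$ solve \eqref{fixed} and put $g=(Mu)'\in L^2(V')$. We first differentiate $Mu$ in $Z'$. Fix $s<t$ and $\zeta\in Z$. Lemma~\ref{lem:korn} on $\Gamma(s)$ gives $\phi_s\zeta=\phi_sv+\gradG q$ with $v\in V$ and $\|v\|_V\le C\|\zeta\|_Z$. Gradients are orthogonal to $V_0(s)=\phi_sH$, so $m_s(y,\zeta-v)=0$ for every $y\in H$. Using this for $y=u(s)$ and $y=u(t)$, we obtain from \eqref{incr}
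\[
m_t(u(t),\zeta)-m_s(u(s),\zeta)=\int_s^t\langle g(r),v\rangle\,dr+(m_t-m_s)(u(t),\zeta-v).
\]
With \eqref{budget} this gives
\[
\|(Mu)(t)-(Mu)(s)\|_{Z'}\le C\int_s^t\big(\|g(r)\|_{V'}+F\big)\,dr .
\]
So $Mu$ is absolutely continuous with values in the Hilbert space $Z'$, and $\|(Mu)'\|_{L^2(Z')}\le C(1+F)F$ by \eqref{dtbound}. By Lemma~\ref{lem:cancel}, $\bu=\phi u$ lies in $\bW(H^1,H^{-1})$ and $\pc\bu$ has the asserted bound.

The residual $R=f-(Mu)'-Au-B(u,u)$ satisfies $\|R\|_{L^2(Z')}\le C(1+F)F$, and $R(t)$ vanishes on $V$ for a.e.\ $t$. Let $L^2_0$ be the space of $L^2(\Gamma_0)$ functions with mean zero. By (F3), $N=\gradG\Delta_\Gamma^{-1}:L^2_0\to Z$ is a bounded right inverse of the divergence on $\Gamma_0$. Define $p(t)\in L^2_0$ by
\[
(p(t),\theta)_{0,0}=\langle R(t),N\theta\rangle,\qquad\theta\in L^2_0 .
\]
Since $N$ does not depend on time, $p\in L^2(L^2_0)$ with norm at most $C(1+F)F$. For $\zeta\in Z$ we have $\zeta-N\divG\zeta\in V$, and therefore $(p,\divG\zeta)_{0,0}=\langle R,\zeta\rangle$. Let $\pi(t)$ be $p(t)\circ\Phi_t^{-1}$ minus its mean over $\Gamma(t)$. Then $\|\pi\|_{\mathbf 0}\le C(1+F)F$, and \eqref{div} gives $(\pi,\divG\phi_t\zeta)_{0,t}=\langle R,\zeta\rangle$. By Lemma~\ref{lem:cancel}, $(\bu,\pi)$ solves \eqref{mixed}.

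The velocity of any solution of \eqref{mixed} solves \eqref{weak}, so it is unique. By \eqref{div}, the difference of two pressures, composed with $\Phi_t$, is orthogonal to $\divG Z=L^2_0$ for a.e.\ $t$. The difference is thus constant on $\Gamma(t)$, and it vanishes because its mean is zero.
\end{proof}

\subsection{Energy balance}
The energy balance stated in \cite{ORZ} for smooth solutions holds for the weak solution as well. Indeed, formula \eqref{dpiola} for time-independent $\xi$, together with $\partial_tJ=w_N\kappa J$, gives $\dot m_t(v,v)=(w_N(2\bH-\kappa\bI)\phi_tv,\phi_tv)_{0,t}$. Inserting this and \eqref{fixed} in \eqref{energy}, and using \eqref{skew}, we obtain for a.e.\ $t$
\[
\frac12\frac{d}{dt}\|\bu\|_{0,t}^2+2\mu\|E_s(\bu)\|_{0,t}^2+\big(w_N(\bH-\tfrac12\kappa\bI)\bu,\bu\big)_{0,t}=(\blf,\bu)_{0,t}.
\]

\end{document}
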